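# Reasoning about Beliefs in Opinion Exchange Networks: Hardness on Typical Signals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study networks of Bayesian agents who receive private signals about an unknown state and repeatedly announce an opinion to their neighbours. Hązła, Jadbabaie, Mossel and Rahimian proved that computing an agent's belief is PSPACE-hard when announcements are binary, using observation histories of exponentially small probability. They asked whether any hardness survives on signals of non-negligible probability, and whether PSPACE-hardness extends to agents who announce their exact beliefs. We answer both questions affirmatively. In either model, deciding which state an agent considers more likely is PSPACE-complete, even on a history of probability exponentially close to one, in an undirected network with only two signal distributions. Approximating the belief within a constant is PSPACE-hard on histories of constant probability. The proofs resemble a reduction from the verification of cognitive trust: a formula is evaluated in helper computations that the agent cannot tell apart from the actual one.

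## 1 Introduction

People and autonomous systems often decide by watching one another. A rational observer cannot take the opinions she hears at face value. She has to ask what her neighbours have seen, what they inferred about their own neighbours, and what each of them would have said in other circumstances. Economists model this by Bayesian agents exchanging opinions on a network [2, 4, 5]. Whether such agents can be implemented depends on the cost of their reasoning.

Hązła, Jadbabaie, Mossel and Rahimian [6, 7] showed that this cost is high in the worst case. In the *binary action model*, where agents announce the state they consider more likely, computing a belief is PSPACE-hard. In the *revealed belief model*, where they announce their posteriors, they obtained NP-hardness and #P-hardness. Two questions were left open in [6].

1. The hard histories are exponentially unlikely, so an agent would almost never meet one. Is the problem hard, even NP-hard, on signal configurations of non-negligible probability?
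2. Is the revealed belief model PSPACE-hard?

Our aim is to settle both. Our construction has an analogue in the work of Huang, Kwiatkowska and Olejnik [8] on cognitive trust, where a belief is a weighted average over the executions that an agent cannot distinguish. Their reduction from quantified Boolean formulas (QBF) stores an assignment in *helper computations*, which look the same as the main computation, and retrieves it by testing a belief.

We observe that, with this arrangement, the main computation need not do any work, and may therefore carry almost all of the probability. In our networks it is the execution in which every signal takes its most likely value, and its evidence about the state cancels exactly. The agent's decision then rests on exponentially many improbable helper computations, one for each assignment. In [8] the quantifiers are supplied by the specification logic. Here there is no logic, so they must be implemented by the agents' beliefs about each other.

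The results are as follows.

- In both models, deciding whether a belief exceeds $1/2$ is PSPACE-complete on histories of probability exponentially close to one.
- In both models, approximating a belief within a constant is PSPACE-hard on histories of constant probability. With binary actions, it is hard on such histories even to tell a belief exponentially close to $0$ from one exponentially close to $1$.
- With revealed beliefs, worst-case PSPACE-hardness holds even if all signals are identically distributed with accuracy $2/3$.

Section 2 reviews earlier work and Section 3 defines the models. Sections 4 and 5 introduce belief circuits and helper computations. Section 6 states the results with their proof ideas, and Section 7 concludes. Full proofs are in the Appendix.

## 2 Related Work

Opinion exchange between Bayesian agents goes back to Aumann [2] and to Geanakoplos and Polemarchakis [5], and was studied on networks by Gale and Kariv [4]; see [11] for a survey. Efficient methods are known in special settings, including trees [9] and Gaussian signals with revealed beliefs [10]. Aaronson [1] simulates a smoothed agreement protocol by sampling, and Collina et al. [3] obtain tractable protocols by relaxing Bayesian rationality to calibration. Both modify the behaviour of the agents, whereas we keep it exact.

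The closest results are those of [6, 7], and we know of no later answer to either question. Several ingredients come from those papers: synchronising a network with intermediate agents, imposing counting constraints on hidden signals through observed announcements, and using a hierarchy of observers for alternating quantifiers. The terms main and helper computation come from [8], which has a similar arrangement but does not consider opinion exchange.

Two ingredients are new. First, all our constraints are homogeneous, so the most likely signal profile satisfies them at every level of nesting, whatever the truth value of the formula. Second, we weight the helper computations so that an observer's odds are an exact power of $4$. Her announcement can then be cancelled against fresh signals, and so hidden from later observers, even when she announces her exact belief.

## 3 Opinion Exchange Networks

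**Definition 1.** An *opinion exchange network* is a finite undirected graph whose vertices are agents. A state $\theta\in\{0,1\}$ is drawn uniformly. Some agents receive a private signal in $\{0,1\}$, and the others receive none. The signals are independent given $\theta$. Their conditional probabilities are rationals in $(0,1)$ and are part of the description of the network.

At time $t=0,1,\dots$, the *history* $H(u,t)$ of agent $u$ consists of her signal, if any, and all actions of her neighbours before time $t$. Her *belief* is
$$\mathrm{be}(u,t)=\Pr(\theta=1\mid H(u,t)).$$
In the *revealed belief model* her action is $\mathrm{be}(u,t)$. In the *binary action model* it is $1$ if $\mathrm{be}(u,t)>1/2$, and $0$ otherwise.

**Definition 2.** The *belief problem* takes a network, an agent $u$, a time $t$ in unary and a history $h$ of positive probability. It asks whether $\mathrm{be}(u,t)>1/2$ when $H(u,t)=h$.

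A *profile* is an assignment of values to all signals. We write $P_\theta$ for probability conditional on the state, and
$$L(E)=P_1(E)/P_0(E)$$
for the *odds* of a nonempty event $E$. An agent who observes $E$ has belief $L(E)/(1+L(E))$. We therefore treat a revealed belief as an announcement of odds.

## 4 Belief Circuits

It is convenient to let every agent speak only once.

**Definition 3.** A *belief circuit* is a directed acyclic graph. Its *sources* have no inputs and observe a private signal. Its *gates* have no signal and observe the outputs of their inputs. Each node computes the odds of its observation. In the revealed belief model it outputs these odds. In the binary action model it outputs $1$ if they exceed $1$, and $0$ otherwise.

**Proposition 1.** *Let $Y$ be the output of a node.*

1. *With revealed beliefs, $L(Y=y)=y$ for every possible output $y$.*
2. *With binary actions, $L(Y=1)>1$ and $L(Y=0)\le 1$, whenever these events are nonempty.*
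3. *In both models, if events $E$ and $F$ depend on disjoint sets of sources, then $L(E\cap F)=L(E)L(F)$.*

*Proof.* The odds of a disjoint union are a weighted average of the odds of its parts. Applying this to the observations that lead to a given output proves the first two items. The third is conditional independence. □

In particular, a gate with a single input copies it. This allows a circuit to be laid out in time.

**Proposition 2.** *Given a belief circuit and a gate $G$, one can construct in polynomial time a network with the same signals, an agent $u$ and a time $t$, such that $H(u,t)$ consists of the outputs of the inputs of $G$ together with fixed entries that carry no information.*

The proof is in Appendix A. It also works when observation is directed, so our results cover directed networks as well.

## 5 Main and Helper Computations

**Signed sources.** Fix a rational $w\in(0,1]$. A source *fires* if its signal is $1$, and is *silent* otherwise. We use two kinds of sources, defined by the ratio $P_\theta(\text{fires})/P_\theta(\text{silent})$:

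| Sign | $\theta=1$ | $\theta=0$ |
|---|---|---|
| $+1$ | $2w$ | $w/2$ |
| $-1$ | $w/2$ | $2w$ |

Let $I$ be a set of signed sources and $\omega$ a profile on $I$. We write $\sigma(I)$ for the sum of all signs in $I$, $|\omega|$ for the number of firing sources, and $e(\omega)$ for the sum of the signs of the firing sources. Let $\mathbf 0$ be the silent profile, and put
$$\beta=\frac{1+w/2}{1+2w}\in[1/2,1).$$
Then
$$P_1(\omega)=P_1(\mathbf 0)\,w^{|\omega|}2^{e(\omega)},\qquad P_0(\omega)=P_0(\mathbf 0)\,w^{|\omega|}2^{-e(\omega)},\qquad L(\omega)=\beta^{\sigma(I)}4^{e(\omega)}. \tag{1}$$
The odds of the two signals of a source lie on opposite sides of $1$. Its output therefore determines its signal in both models.

**Tests.** Some nodes of a circuit are designated as *tests*. A profile *passes* if every test has the same output on it as on $\mathbf 0$. A source that is itself a test is called a *guard*. Guards are silent in every passing profile, and we use them to adjust the power of $\beta$ in (1).

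An agent who observes only the tests cannot distinguish the passing profiles. We regard $\mathbf 0$ as the main computation and the other passing profiles as helper computations.

*Example 1.* Consider revealed beliefs, with positive sources $a,p$, a negative source $a'$ and a negative guard. One test observes $a,a'$ and another observes $p,a'$. By (1), exactly two profiles pass: $\mathbf 0$, and the profile in which $a,a',p$ all fire.

Suppose Alice observes the tests, including the guard. With probability at least $1-8w$ she sees them pass, and her odds are
$$\frac{1+2w^3}{1+w^3/2}>1.$$
Her opinion on her usual observation is decided by a profile of probability about $w^3$. □

## 6 Complexity of the Belief Problem

Table 1 compares the results with the earlier bounds.

**Table 1.** Complexity of computing a belief

| Model | Histories | Earlier bound [6, 7] | This paper |
|---|---|---|---|
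| Binary actions | arbitrary | PSPACE-hard | PSPACE-complete |
| Binary actions | probability near $1$ | open | PSPACE-complete |
| Revealed beliefs | arbitrary | #P-hard | PSPACE-complete |
| Revealed beliefs | probability near $1$ | open | PSPACE-complete |

### 6.1 Typical Histories

The upper bound is a routine recursion on time, given in Appendix A for completeness.

**Theorem 1.** *In both models, the belief problem is in PSPACE.*

For the lower bounds we reduce from deciding the truth of a closed QBF, which is PSPACE-complete [12]. Below, $K\ge3$ is an integer given in binary, so $1/K$ may be exponentially small.

**Theorem 2.** *In both models, given a closed QBF $\varphi$ and $K$, one can compute in polynomial time a network, an agent $u$, a time $t$ and a history $h$ such that:*

1. *$\Pr(H(u,t)=h)\ge 1-1/K$;*
2. *the belief at $h$ is greater than $1/2$ if $\varphi$ is true, and less than $1/2$ if $\varphi$ is false;*
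3. *only two signal distributions occur, and their probabilities have $O(\log|\varphi|+\log K)$ bits.*

The reduction creates one helper computation for each assignment $x$, all equally likely and all carrying the same evidence as $\mathbf 0$. To eliminate a quantifier over $x_i$, it temporarily attaches evidence to the value of the quantified subformula. It then adds an observer who sees $x_1,\dots,x_{i-1}$ but not $x_i$. Her odds count the values of $x_i$ that satisfy the subformula. Further tests copy the result into fresh sources without disclosing it.

A final observer sees only the tests. As in Example 1, the helper computations decide her opinion. The details are in Appendix B.

### 6.2 Approximating Beliefs

A history of probability close to one is likely under both states, so its belief is necessarily close to $1/2$. A wide gap becomes possible on histories of constant probability.

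**Theorem 3.** *In both models, given $\varphi$ and $K$, one can compute in polynomial time a network, an agent $u$, a time $t$ and a history $h$ such that the belief at $h$ is at least $1-1/K$ if $\varphi$ is true, and at most $1/K$ if $\varphi$ is false. The history has probability at least $1/9$ with binary actions, and at least $1/(6K)$ with revealed beliefs.*

The proof, in Appendix C, adds a constant number of strongly informative sources. The final observer of Theorem 2 determines how announcements about these sources are to be interpreted.

**Corollary 1.** *Fix either model. Consider a randomised polynomial-time algorithm that receives a network, $u$, $t$ in unary, and a history $H(u,t)$ generated by random signals. Suppose that one of the following holds for all networks, agents and times:*

1. *it decides whether the belief exceeds $1/2$ with probability at least $2/3$;*
2. *it estimates the belief with additive error less than $1/6$ with probability at least $0.99$.*

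*Then $\mathrm{PSPACE}=\mathrm{BPP}$.*

*Proof.* In the first case, use Theorem 2 with $K=10$. On the history $h$, the algorithm errs with probability at most $(1/3)/(9/10)<0.38$. In the second case, use Theorem 3 with $K=3$. The history has probability at least $1/18$, so the algorithm fails on it with probability at most $0.18$. In either case, repeated runs on $h$ decide $\varphi$. □

### 6.3 Identically Distributed Signals

Rarely firing sources are not needed for the second question.

**Theorem 4.** *With revealed beliefs, it is PSPACE-hard to distinguish a belief of at least $5/7$ from a belief of at most $2/7$, even if every private signal equals $\theta$ with probability $2/3$ in each state.*

This follows from the construction of Theorem 2 with $w=1$. Here the history need not be likely.

## 7 Conclusions

Exact Bayesian opinion exchange is PSPACE-hard on the observations that agents usually make, and announcing complete beliefs does not lower its complexity. The difficulty comes from executions that almost never happen but that an agent cannot rule out.

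The results have three limits. The signals are random, but the network is chosen by the reduction. The typical-case constructions use sources that fire with at most inverse polynomial probability, so typical-case hardness for identical signals of fixed accuracy remains open. Finally, the proofs rely on exact cancellation of evidence, and do not apply to agents whose announcements are noisy.

## Appendix A. Circuits, Networks and the Upper Bound

**Proof of Proposition 2.** Put the sources in layer $0$, and each gate in the layer just above its highest input. Subdivide the edges so that each joins consecutive layers. By Proposition 1, the inserted gates copy their inputs, so no output changes. Now forget the directions of the edges.

Call the action taken at belief $1/2$ the *default* action. We show by induction on $t$ that, at time $t$:

- every agent in a layer above $t$ takes the default action;
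- every agent in layer $t$ takes the action corresponding to her circuit output.

An agent above layer $t$ has no signal, and her neighbours lie in layers at least $t$. All their earlier actions were default, so her belief is $1/2$.

Agents in layer $0$ act on their signals at time $0$. For an agent in layer $t\ge1$, the only entries of her history that need not be default are the actions at time $t-1$ of her neighbours in layer $t-1$. These are the outputs of her inputs, which completes the induction.

Take $u=G$ and let $t$ be its layer. □

**Proof of Theorem 1.** To compute the action of $u$ at time $t$ on a profile $\omega$, enumerate all profiles $\omega'$. Compare the histories of $u$ on $\omega$ and $\omega'$ using recursive calls at earlier times. Sum $P_0(\omega')$ and $P_1(\omega')$ over the profiles whose histories agree.

All profile probabilities have a common denominator of polynomial length. Hence all sums and beliefs have polynomial length. The recursion has depth at most $t+1$, and each level uses polynomial space. The same enumeration computes the belief at a given history. □

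## Appendix B. Hardness on Typical Histories

Let $\varphi=Q_1x_1\dots Q_nx_n\,\psi$, where $n\ge1$ and $\psi$ is built from variables using negation and disjunction. The shape of the circuit below does not depend on $w$. Let $s$ be its total number of sources. For Theorems 2 and 3 we set
$$w=\frac1{1000K^2s^2},\qquad \varepsilon=\frac1{500K^2}.$$
Each source fires with probability between $w/3$ and $2w$ under either state. Therefore
$$P_\theta(\mathbf 0)\ge1-2ws\ge1-\varepsilon. \tag{2}$$

### B.1 Equations

**Lemma 1.** *Let $I$ be a set of sources. In both models, by adding tests and $O(|I|+1)$ fresh guards, one can impose on passing profiles exactly the additional condition that $e(\omega|_I)=0$ and the new guards are silent.*

*Proof.* Write $e=e(\omega|_I)$. With revealed beliefs, add a test that observes $I$. It outputs $\beta^{\sigma(I)}4^e$, which equals its output on $\mathbf 0$ exactly when $e=0$.

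With binary actions, add two tests. Each observes $I$ and its own fresh guards, chosen so that the signs of its inputs sum to $-1$ for the first test and to $+1$ for the second. When the guards are silent, the odds are $\beta^{-1}4^e$ and $\beta\,4^e$. Since $1/2\le\beta<1$, the first test outputs $1$ exactly when $e\ge0$, and the second outputs $0$ exactly when $e\le0$. □

A *wire* is a pair of sources of opposite signs, constrained by Lemma 1 to fire together. We identify a wire with its value in $\{0,1\}$. Any equation
$$a_1+\dots+a_k=b_1+\dots+b_l$$
between distinct wires can be imposed by Lemma 1. Take $I$ to consist of the positive sources of the $a_i$ and the negative sources of the $b_j$.

We fix a wire $m$, called the *mode*. A *bit* $f$ is a pair of wires $(f^0,f^1)$ with the equation
$$f^0+f^1=m.$$
If $m=0$, both wires are silent. If $m=1$, exactly one fires, and its superscript is the value of the bit.

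### B.2 Stages

**Definition 4.** A *stage* is a circuit with tests, containing the mode and bits $x_1,\dots,x_n$, with the following properties.

1. The passing profiles are $\mathbf 0$ and one profile $\omega(x)$ for each $x\in\{0,1\}^n$. In $\omega(x)$, the mode is $1$ and the bits $x_1,\dots,x_n$ have the values given by $x$.
2. There is an integer $r$ such that $|\omega(x)|=r$ and $e(\omega(x))=0$ for all $x$.

The mode together with $n$ otherwise unconstrained bits forms a stage. Each bit of a stage computes a Boolean function of $x$.

Every step below extends a stage so that each passing profile has exactly one passing extension, which we continue to denote by the same symbol. A new bit adds two firing sources of opposite signs to each $\omega(x)$, and a guard adds none. Both therefore preserve the second property.

**Lemma 2.** *A stage with bits computing $f$ and $g$ can be extended to a stage with bits computing $\neg f$ and $f\vee g$.*

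*Proof.* Negation exchanges the names of the two wires of a bit. A bit $f$ can be duplicated by a fresh bit $f'$ and the equation $f'^1=f^1$, so we may assume that $f$ and $g$ use distinct wires.

Add fresh bits $a,b,d$ and the equations
$$f^1+g^1=a^1+b^1,\qquad b^1+d^1=a^1.$$
If $m=0$, all these wires are silent. If $m=1$, the second equation forces $a\ge b$ and determines $d$. The first then gives $a=f\vee g$ and $b=f\wedge g$. □

### B.3 Observers

Suppose that a bit $f$ depends only on $x_1,\dots,x_i$. Define
$$c_f(x)=f(x_1,\dots,x_{i-1},0)+f(x_1,\dots,x_{i-1},1)\in\{0,1,2\}.$$

**Lemma 3.** *For each $j\in\{0,1\}$, the stage can be extended to a stage containing a gate $N$, which is not a test, whose observation has odds*

- *$\beta$ on $\mathbf 0$;*
- *$\beta\,4^{c_f(x)-1+j}$ on $\omega(x)$;*
- *$4\beta$ on some profile in which exactly one source fires.*

*Proof.* The extension has four steps.

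1. Add a positive source that fires exactly when $f^1$ does, and a negative source that fires exactly when $f^0$ does. If $j=1$, also add a positive source that fires exactly when $m$ does. Call these sources *probes*. Each condition is imposed by applying Lemma 1 to the probe and the source of opposite sign in the relevant wire.
2. Add a fresh positive guard $z$. Then add guards so that the signs of all sources introduced so far sum to $1$.
3. Add the gate $N$. It observes all tests introduced so far, and the positive sources of $m,x_1^1,\dots,x_{i-1}^1$.
4. For each probe, add a source of the opposite sign, constrained to fire together with it.

The observation of $N$ depends only on the sources present in step 3, so we compute with those. At that point all profiles $\omega(x)$ have the same number of firing sources, and
$$e(\omega(x))=2f(x)-1+j.$$

On $\mathbf 0$, the gate sees that the tests pass and that $m=0$. This identifies the profile, so its odds are $\beta$.

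On $\omega(x)$, its observation is the event
$$\{\omega(x'): x'_k=x_k\text{ for all }k<i\}.$$
Half of these profiles have $x'_i=0$ and share one value $e_0$ of $e$. The other half share one value $e_1$. By (1), the odds are
$$\beta\,\frac{2^{e_0}+2^{e_1}}{2^{-e_0}+2^{-e_1}}=\beta\,2^{e_0+e_1}=\beta\,4^{c_f(x)-1+j}.$$

At step 3, the guard $z$ is an input of no gate other than $N$. If $z$ alone fires, then $N$ sees this, sees all other tests pass, and sees $m=0$. This again identifies the profile, and the odds are $4\beta$.

Step 4 restores $e(\omega(x))=0$. It leaves $|\omega(x)|=r+2+2j$ for every $x$, so the result is a stage. □

With binary actions, we also need to bound the evidence carried by the announcement $N=1$. This evidence depends on all profiles, including those that fail the tests.

**Lemma 4.** *If $w\le1/(20s^2)$, then every event $E$ containing a profile with exactly one firing source satisfies $L(E)<16$.*

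*Proof.* We have $2ws\le1/10$, so
$$P_0(E)\ge (w/3)(1-2ws)\ge w/4.$$
By (1), a profile with at most one firing source has odds at most
$$4\beta^{-s}\le4(1+2w)^s<5.$$
The profiles with two or more firing sources have total $P_1$-probability at most $(2ws)^2/2\le w/10$. Thus $P_1(E)\le5P_0(E)+w/10$, and $L(E)<6$. □

### B.4 Quantifiers

**Lemma 5.** *A stage with a bit $f$ depending only on $x_1,\dots,x_i$ can be extended to a stage with a bit computing $\exists x_i\,f$. With revealed beliefs this holds for every $w\in(0,1]$. With binary actions it holds for $w\le1/(20s^2)$.*

*Proof.* **Revealed beliefs.** Apply Lemma 3 to $f$ with $j=1$. The gate $N$ outputs $\beta$ on $\mathbf 0$ and $\beta\,4^{c_f(x)}$ on $\omega(x)$.

Add fresh bits $a,b,d$ with the equation $b^1+d^1=a^1$. Add a test $T$ that observes $N$ and the negative sources of $a^1$ and $b^1$. These sources do not influence $N$. By Proposition 1 and (1), the output of $T$ is
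$$N\cdot\beta^{-2}\,4^{-a^1-b^1}.$$
On $\mathbf 0$ this equals $\beta^{-1}$. An extension of $\omega(x)$ therefore passes $T$ exactly when $a^1+b^1=c_f(x)$.

Together with $b^1+d^1=a^1$, this has a unique solution, in which $a=1$ exactly when $c_f(x)\ge1$. Thus $a$ computes $\exists x_i\,f$.

**Binary actions.** Apply Lemma 3 to $f$ with $j=1$, obtaining $N$. Then apply it to $\neg f$ with $j=0$, obtaining $N'$. Both gates output $0$ on $\mathbf 0$. On $\omega(x)$,
$$N=1\iff c_f(x)\ge1,\qquad N'=1\iff c_f(x)=0.$$
Each gate outputs $1$ on some profile with exactly one firing source. Lemma 4 and Proposition 1 then show that every announcement of either gate has odds less than $16$.

Add fresh bits $a,b$ with the equation $a^1=b^1$. Add a test $T$ that observes $N$, the negative sources of $a^1$ and $b^1$, and two fresh positive guards. The signs of these four sources sum to zero. Hence, when the equations hold, the guards are silent and $N=y$, the odds of $T$ are
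$$L(N=y)\cdot16^{-a^1}.$$
So $T$ outputs $1$ exactly when $N=1$ and $a^1=0$. On $\mathbf 0$ it outputs $0$, and so it imposes $N\le a^1$.

A second test, built in the same way from $N'$, $a^0$ and $b^0$, imposes $N'\le a^0$. On $\omega(x)$, exactly one of $N,N'$ equals $1$, and $a^0+a^1=1$. There is therefore a unique passing extension, and in it $a$ computes $\exists x_i\,f$.

In both models, $m=0$ forces every new bit to be silent, so the only passing extension of $\mathbf 0$ is $\mathbf 0$. □

### B.5 The Final Observer

**Proof of Theorem 2.** Compute $\psi$ by Lemma 2. Eliminate the quantifiers from $Q_n$ to $Q_1$ by Lemma 5, writing $\forall$ as $\neg\exists\neg$. This gives a stage with a bit $f$ whose value on every $\omega(x)$ is the truth value $v\in\{0,1\}$ of $\varphi$. Let $r$ be as in Definition 4.

Attach two probes to $f$, as in step 1 of Lemma 3 with $j=0$. Add guards so that the signs of all sources sum to zero. Then
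$$P_1(\mathbf 0)=P_0(\mathbf 0),\qquad |\omega(x)|=r+1,\qquad e(\omega(x))=2v-1.$$

Let $W$ be a gate that observes all tests and nothing else. On $\mathbf 0$, its observation is the event $\{\mathbf 0\}\cup\{\omega(x):x\in\{0,1\}^n\}$. Put
$$M=2^nw^{r+1},\qquad \kappa=\frac{1+2M}{1+M/2}>1.$$
By (1), the odds of this observation are
$$\frac{1+M\,2^{2v-1}}{1+M\,2^{1-2v}}=\kappa^{2v-1}. \tag{3}$$
They are greater than $1$ if $\varphi$ is true, and less than $1$ otherwise. By (2), the observation has probability at least $1-\varepsilon\ge1-1/K$. Proposition 2 turns it into the required history $h$.

*Analysis of complexity.* Apart from the guards that adjust the total sign, each connective and quantifier adds a constant number of sources. Each adjustment needs at most a constant more than the number of sources added since the previous adjustment. Hence $s=O(|\varphi|)$, and the circuit has polynomial size.

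The history can be written down without knowing $v$, because the output of each test on $\mathbf 0$ is given explicitly by (1) and the proofs of Lemmas 1 and 5. It is a specified bit with binary actions, and a specified power of $\beta$ with revealed beliefs.

Finally, only the two signed distributions occur, and $w$ has $O(\log|\varphi|+\log K)$ bits. □

**Proof of Theorem 4.** With revealed beliefs, the derivation of (3) holds for every $w\in(0,1]$. Take $w=1$. A positive source then reports $\theta$ with probability $2/3$ in each state. A negative source does the same once the names of its two signals are exchanged, which changes no belief.

Now $M=2^n\ge2$, so $\kappa\ge5/2$. By (3), the belief is at least $5/7$ if $\varphi$ is true, and at most $2/7$ otherwise. □

## Appendix C. Hardness of Approximation

We prove Theorem 3 by extending the circuit of Appendix B. Let $Z$ be the event that all its signed sources are silent. By (2), $P_\theta(Z)\ge1-\varepsilon$. The new sources below are independent of $Z$ given $\theta$.

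### C.1 Binary Actions

Build the circuit for $\neg\varphi$, and let $v$ be the truth value of $\neg\varphi$. On $Z$ we have $W=v$, so
$$1-\varepsilon\le L(W=v)\le(1-\varepsilon)^{-1}.$$

Let $\gamma=1/(4K)$. For $i=1,2$, add sources $y_i,z_i$ with
$$P_1(y_i=1)=P_0(z_i=1)=1/2,\qquad P_0(y_i=1)=P_1(z_i=1)=\gamma.$$
The pair $(y_i,z_i)$ has odds $(1-\gamma)/\gamma\ge11$ at $(1,0)$, the reciprocal odds at $(0,1)$, and odds $1$ otherwise. We say that it *points to* $1$ in the first case and to $0$ in the second. It points to the true state with probability $(1-\gamma)/2$, and to the other state with probability $\gamma/2$.

Add gates $D_i$ that observe $W,y_i,z_i$, and a final gate that observes $D_1,D_2$. By Proposition 1, on $Z$ the gate $D_i$ outputs $1-v$ if its pair points to $1-v$, and outputs $v$ otherwise.

Let $h$ be the observation $(D_1,D_2)=(1,0)$. Given $Z$ and $\theta$, it has probability $\pi(1-\pi)$, where $\pi$ is the probability that a pair points to $1-v$. Consequently,
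$$P_{1-v}(h)\ge(1-\varepsilon)\frac{1-\gamma^2}{4}\ge0.248,\qquad P_v(h)\le\frac\gamma2+\varepsilon\le\frac{0.126}{K}.$$
Thus $\Pr(h)\ge0.124>1/9$, and the posterior probability of state $v$ is less than $1/K$. Since $1-v$ is the truth value of $\varphi$, Proposition 2 gives the claim for binary actions.

### C.2 Revealed Beliefs

Build the circuit for $\varphi$, and let $v$ be its truth value. On $Z$, the gate $W$ outputs $\kappa^{2v-1}$. The number $\kappa$ is computable in polynomial time without knowing $v$. Since $r\ge2n$, we have $M\le w$, and hence $1<\kappa<1.01$.

Put $J=2K$ and $a=J/\kappa>5.9$. Add three symmetric sources $y_1,y_2,y_3$. The signals $y_1$ and $y_3$ equal $\theta$ with probability $J/(J+1)$, and $y_2$ equals $\theta$ with probability $a/(a+1)$.

Add a gate $D$ that observes $W,y_1,y_2$, a gate $D'$ that observes $y_1,y_3$, and a final gate that observes $D,D'$. Let $h$ be the observation that both $D$ and $D'$ announce odds $1$.

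On $Z$, Proposition 1 gives the following outputs of $D$.

| $(y_1,y_2)$ | $(0,0)$ | $(0,1)$ | $(1,0)$ | $(1,1)$ |
|---|---|---|---|---|
| $v=1$ | $\kappa^2/J^2$ | $1$ | $\kappa^2$ | $J^2$ |
| $v=0$ | $1/J^2$ | $1/\kappa^2$ | $1$ | $J^2/\kappa^2$ |

Also, $D'=1$ exactly when $y_1\ne y_3$. Hence, on $Z$, the observation $h$ occurs exactly when
$$(y_1,y_2,y_3)=(1-v,v,v).$$

Let $q=J/(J+1)^2\ge0.36/K$. This triple has probability $qa/(a+1)$ in state $v$, and $q/(a+1)$ in state $1-v$. It follows that
$$\Pr(h)\ge(1-\varepsilon)\frac q2>\frac1{6K}$$
and
$$\frac{P_{1-v}(h)}{P_v(h)}\le\frac{q/(a+1)+\varepsilon}{(1-\varepsilon)\,qa/(a+1)}=\frac1{(1-\varepsilon)a}+\frac{\varepsilon(a+1)}{(1-\varepsilon)qa}\le\frac{0.51}{K}+\frac{0.01}{K}<\frac1K .$$
The posterior probability of state $v$ is therefore at least $1-1/K$. Proposition 2 completes the proof of Theorem 3. □
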